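\documentclass{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\ee}{\varepsilon}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{$\ell_1$ preduals and quotients of $C(K)$ for countable $K$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for each $\ee>0$, every Banach space whose dual is isometric to $\ell_1$ is $(1+\ee)$-isomorphic to a quotient of $C(K)$ for some countable, compact $K$. By an example of Alspach, one cannot take $\ee=0$. We also determine how large $K$ must be: for $0<\xi<\omega_1$, all such spaces with Szlenk index at most $\omega^\xi$ are isomorphic to quotients of $C(\omega^{\omega^\zeta})$ if and only if $\zeta\ge\omega^\xi$. Finally, we show that for countable, compact $K$, every Lipschitz quotient of $C(K)$ is isomorphic to a linear quotient of $C(K)$.
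\end{abstract}

\maketitle

\section{Introduction}

Johnson and Zippin \cite{JZ} proved that every separable Banach space whose dual is isometric to an $L_1$ space is isometric to a quotient of the space of continuous functions on the Cantor set. Suppose that $X$ is an \emph{$\ell_1$ predual}, meaning that $X^*$ is isometric to $\ell_1$. Can the Cantor set be replaced by a countable, compact space? Alspach \cite{Al2} showed that the isometric form of this question has a negative answer. To our knowledge, the isomorphic and almost isometric forms have remained open since then.

Positive answers are known for particular spaces, such as the quotients of $C(\omega^\omega)$ constructed in \cite{Al1} and \cite{Ga1}. However, an $\ell_1$ predual need not be isomorphic to a complemented subspace of a $C(K)$ space \cite{BL}. Our first result answers the question in general. All Banach spaces in this paper are real.

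\begin{theorem}\label{A}
For every $\ell_1$ predual $X$ and every $\ee>0$, there is a countable, compact Hausdorff space $K$ such that $X$ is $(1+\ee)$-isomorphic to a quotient of $C(K)$.
\end{theorem}

It is not enough to assume that $X^*$ is isomorphic to $\ell_1$. Bourgain and Delbaen \cite{BD} constructed such spaces which do not contain $c_0$, and by \cite{Pe} these are not quotients of any $C(K)$.

We write $C(\alpha)$ for $C([0,\alpha])$. The space $C(\omega^{\omega^\zeta})$ has Szlenk index $\omega^{\zeta+1}$ (see \cite{La}), so one might expect it to map onto every $\ell_1$ predual of that index. In fact, one more exponentiation is necessary and sufficient.

\begin{theorem}\label{B}
For $0<\xi<\omega_1$ and $\zeta<\omega_1$, the following are equivalent.
\begin{enumerate}[(i)]
\item Every $\ell_1$ predual $X$ with $Sz(X)\le\omega^\xi$ is isomorphic to a quotient of $C(\omega^{\omega^\zeta})$.
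\item $\zeta\ge\omega^\xi$.
\end{enumerate}
\end{theorem}

The guiding idea comes from the work of Causey and Navoyan \cite{CN} on $\xi$-Schur spaces. They reduce a question about norms to the question of how much mass a system of probability measures, called a probability block, can place on a family of given Cantor-Bendixson index. A block is $\xi$-\emph{sufficient} if its mass escapes the regular families of index at most $\omega^\xi$. They gain sufficiency by forming averages of averages, and compare the result with a lower estimate of Schur type.

Here the probability measures are the laws of a random walk generated by the predual. For Theorem \ref{A} we must keep their mass from escaping. Compactness of a set of laws does not by itself do this, since Prokhorov's theorem fails on the rationals \cite{Pr}, so we use martingale estimates and a family which is not hereditary. For the examples in Theorem \ref{B}, we use the method of \cite{CN} twice. Sufficiency of the repeated averages bounds the Szlenk index, and a transfinite iteration of averages of averages drives mass out of sets of index $\omega^\gamma$ in $K$.

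The same comparison of averages has a nonlinear application. A Lipschitz map $f:X\to Y$ is a \emph{Lipschitz quotient map} \cite{BJLPS} if there is $c>0$ such that $f(B(x,r))\supset B(f(x),cr)$ for all $x\in X$ and $r>0$. In this case $Y$ is called a Lipschitz quotient of $X$.

\begin{theorem}\label{C}
If $K$ is an infinite, countable, compact Hausdorff space, then every Lipschitz quotient of $C(K)$ is isomorphic to a linear quotient of $C(K)$.
\end{theorem}

The closest earlier results concern $c_0$ and bijective maps. Godefroy, Kalton, and Lancien \cite{GKL} showed that $c_0$ is determined by its Lipschitz structure. Dutrieux \cite{Du} showed that a space Lipschitz isomorphic to a quotient of $c_0$ is isomorphic to a quotient of $c_0$, provided its dual has the approximation property. Theorem \ref{C} fails for $K=[0,1]$, since $\ell_1$ is a Lipschitz quotient of $C([0,1])$ \cite{JLPS}.

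\section{Regular families and averages}

For $M\subset\nn$, let $[M]$ and $[M]^{<\nn}$ be the sets of infinite and of finite subsets of $M$. We identify sets with increasing sequences. We write $E\preceq F$ if $E$ is an initial segment of $F$, and $E\prec F$ if it is a proper one. A \emph{spread} of $(m_i)_{i=1}^k$ is a set $(n_i)_{i=1}^k$ with $n_i\ge m_i$ for all $i$. A family $\G\subset[\nn]^{<\nn}$ is \emph{hereditary} if it is closed under subsets. It is \emph{regular} if, in addition, it is closed under spreads and compact in $2^\nn$.

For a topological space $K$, let $K^\beta$ be its Cantor-Bendixson derivative of order $\beta$, and let $CB(K)=\min\{\beta:K^\beta=\varnothing\}$. Let $\mathcal A_n$ be the family of sets with at most $n$ elements and $\mathcal S_\xi$ the Schreier family of order $\xi$. The family $\mathcal F[\G]$ consists of $\varnothing$ and the unions of successive, non-empty $E_1,\ldots,E_k\in\G$ with $(\min E_i)_{i=1}^k\in\mathcal F$. Items (i) and (iii) below can be found in \cite[Section 2]{CN}, the latter being due to Gasparis \cite{Ga2}. Item (ii) is elementary.

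\begin{proposition}\label{regular}
\begin{enumerate}[(i)]
\item The families $\mathcal A_n$ and $\mathcal S_\xi$ are regular, with indices $n+1$ and $\omega^\xi+1$. If $\mathcal F,\G$ are regular with indices $\beta+1$ and $\alpha+1$, then $\mathcal F[\G]$ is regular with index $\alpha\beta+1$.
\item If $\G$ is hereditary, then so is $\G^\beta$, and $E\in\G^{\beta+1}$ if and only if $E\cup\{m\}\in\G^\beta$ for infinitely many $m$. If $\G$ is regular, then so is $\G^\beta$, and $\rk_\G(E)=\max\{\beta:E\in\G^\beta\}$ is strictly decreasing with respect to $\prec$.
\item If $\mathcal F$ is hereditary, $\G$ is regular, and $CB(\mathcal F)<CB(\G)$, then every $M\in[\nn]$ has an infinite subset $N$ with $\mathcal F\cap[N]^{<\nn}\subset\G$.
\end{enumerate}
\end{proposition}

In particular, if $\xi>0$ and $\gamma<\omega^\xi$, then some family $\G=\mathcal A_n[\mathcal S_\beta]$ satisfies $\gamma<CB(\G)<\omega^\xi$. Such a family contains all singletons.

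A non-maximal member of $\mathcal S_\xi$ remains in $\mathcal S_\xi$ when any larger integer is added to it. Each maximal member $E$ is the support of a probability measure $\mathbb S_E$, the repeated average of \cite{AMT}. The next statement is the $\xi$-sufficiency of these measures.

\begin{theorem}[{\cite[Lemma 4.3 and Corollary 4.8]{CN}}]\label{sufficient}
Let $\G$ be regular with $CB(\G)\le\omega^\xi$. For $\delta>0$ and $L\in[\nn]$, there is $N\in[L]$ such that $\mathbb S_E(A)\le\delta$ whenever $A\in\G$ and $E\subset N$ is maximal in $\mathcal S_\xi$.
\end{theorem}

Our lower estimates for averages come from the following form of the Schur property.

\begin{lemma}\label{schur}
Let $\delta>0$. Every bounded sequence in $\ell_1$ has a subsequence $(z_i)$ such that
$$\Bigl\|\,\bigl|\textstyle\sum_i p_iz_i\bigr|-\sum_i p_i|z_i|\,\Bigr\|\le\delta$$
for every finitely supported probability vector $(p_i)$.
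\end{lemma}

\begin{proof}
By a gliding hump argument, we may assume that $\|z_i-a-d_i\|\le\delta/2$, where $a,d_1,d_2,\ldots$ are disjointly supported. For the vectors $a+d_i$, the left side is zero.
\end{proof}

The next fact follows from the Mazurkiewicz-Sierpi\'nski description of countable compacta as ordinal intervals and from the isomorphism $C(\alpha)\approx C(\beta)$ for $\omega\le\alpha\le\beta<\alpha^\omega<\omega_1$ \cite{BP}.

\begin{fact}\label{BP}
Let $K,K'$ be countable, compact Hausdorff spaces with $K$ infinite. If $CB(K')\le CB(K)n$ for some $n\in\nn$, then $C(K')$ is isomorphic to a quotient of $C(K)$.
\end{fact}

For a weak$^*$-compact $A\subset X^*$, let $s_\ee(A)$ be the set of points of $A$ all of whose relative weak$^*$-neighborhoods have diameter greater than $\ee$. We iterate this derivation, taking intersections at limit ordinals, and abbreviate $s^\beta_\ee(B_{X^*})$ to $s_\ee^\beta$. The Szlenk index is $Sz(X)=\sup_{\ee>0}\min\{\beta:s^\beta_\ee=\varnothing\}$. It is an isomorphic invariant, and it is countable when $X^*$ is separable \cite{La}. By compactness, if $\xi>0$ and $Sz(X)\le\omega^\xi$, then for each $\ee$ there is $\beta<\omega^\xi$ with $s^\beta_\ee=\varnothing$.

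\section{Preduals and random walks}

Let $(e_s)$ be the canonical basis of $\ell_1$. A \emph{system} is a sequence $(Q_m)_{m\in M}$, where $M\in[\nn]$, of contractive projections of $\ell_1$ onto $\operatorname{span}\{e_s:s\le m\}$ such that $Q_mQ_n=Q_{\min\{m,n\}}$. We put $Q_0=0$. Note that $Q_mx^*\to x^*$ in norm for every $x^*\in\ell_1$. The description of preduals by such projections goes back to \cite{LL}; see also \cite{Ga3}. We only need the following approximate version.

\begin{lemma}\label{system}
For $\ee>0$, every $\ell_1$ predual is $(1+\ee)$-isomorphic to an $\ell_1$ predual which admits a system of weak$^*$-continuous projections.
\end{lemma}

\begin{proof}
Regard $X$ as a subspace of $X^{**}=\ell_\infty$. Fix a finite dimensional $H\subset X$ and $\delta>0$. For large $m$, the restriction $R:\ell_\infty\to\ell_\infty^m$ satisfies $\|x\|\le(1+\delta)\|Rx\|$ on $H$. The Hahn-Banach theorem, applied to each coordinate after the first $m$, gives $U:\ell_\infty^m\to\ell_\infty$ with $\|U\|\le1+\delta$, $RU=I$, and $UR=I$ on $H$. Local reflexivity gives $W:U(\ell_\infty^m)\to X$ with $\|W\|\le1+\delta$, $RW=R$, and $W=I$ on $H$. Then $WUR|_X$ is a projection on $X$ of norm at most $(1+\delta)^2$ which fixes $H$ and has kernel $X\cap\ker R$.

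Apply this repeatedly, taking $H$ to be the range of the previous projection, and pass to adjoints. We obtain $m_1<m_2<\ldots$ and weak$^*$-continuous projections $Q_{m_j}$ which have all the required properties except contractivity, and which satisfy $\prod_j\|Q_{m_j}\|<1+\ee$.

Put $m_0=0$ and $w_s=\prod_{i=1}^j\|Q_{m_i}\|$ for $m_j<s\le m_{j+1}$. Let $|||x^*|||=\sum_sw_s|x^*(s)|$. If $s>m_i$, then $|||Q_{m_i}e_s|||\le w_{m_i}\|Q_{m_i}\|\le w_s$, so the projections are contractive in this norm. Since $|||x^*|||=\sup_j|||Q_{m_j}x^*|||$, it is a dual norm. It remains to replace $e_s$ by $e_s/w_s$.
\end{proof}

Given a system and $\eta>0$, let $\mathcal B_\eta$ consist of those $(n_i)_{i=1}^k\in[M]^{<\nn}$ for which some $x^*\in B_{\ell_1}$ satisfies $\|(Q_{n_{i+1}}-Q_{n_i})x^*\|\ge\eta$ for all $1\le i<k$. We call $x^*$ a \emph{witness}. This family is hereditary, because $Q_b(Q_c-Q_a)=Q_b-Q_a$ for $a<b<c$.

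\begin{lemma}\label{cuts}
Let $X$ be an $\ell_1$ predual with a weak$^*$-continuous system, and let $Sz(X)\le\omega^\xi$, where $0<\xi<\omega_1$. After replacing $M$ by an infinite subset, each $\mathcal B_\eta$ is contained in a regular family of index less than $\omega^\xi$.
\end{lemma}

\begin{proof}
We show by induction that each $E\in\mathcal B_\eta^{2\gamma}$ has a witness in $s^\gamma_{\eta/3}$. The case $\gamma=0$ is trivial, and the limit case follows from weak$^*$-compactness of the set of witnesses.

If $E\in\mathcal B_\eta^{2\gamma+2}$, there are $a_j<b_j$ with $a_j\to\infty$ such that $E\cup\{a_j,b_j\}$ has a witness $x_j^*\in s^\gamma_{\eta/3}$. We may assume that $(x_j^*)$ converges weak$^*$ to some $x^*$, which is then a witness for $E$. Since $(Q_{b_j}-Q_{a_j})x^*\to0$, we have $\liminf_j\|x_j^*-x^*\|\ge\eta/2$. Thus $x^*\in s^{\gamma+1}_{\eta/3}$.

It follows that $CB(\mathcal B_\eta)<\omega^\xi$. By Proposition \ref{regular}, there are infinite sets $M\supset M_1\supset M_2\supset\ldots$ and regular families $\G_k$ containing all singletons such that $CB(\G_k)<\omega^\xi$ and $\mathcal B_{1/k}\cap[M_k]^{<\nn}\subset\G_k$. After replacing $M$ by a diagonal set, $\mathcal B_{1/k}\subset\mathcal A_k[\G_k]$.
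\end{proof}

We now attach a random walk to a system. For $s\in\nn$, let $s^-<s\le s^+$ be consecutive members of $M\cup\{0\}$, and let $\mu_s=Q_{s^-}e_s$. From $s$, the walk jumps to $t$ with probability $|\mu_s(t)|$ and stops with probability $1-\|\mu_s\|$. Let $F$ be the finite set of visited points, including the starting point. We write $\PP_s$ and $\EE_s$ for probability and expectation when the walk starts at $s$. The walk is strictly decreasing, and $F$ has at most one point in each interval $(t^-,t^+]$.

A \emph{path} is a non-empty set $E$ with $\PP_{\max E}(F=E)>0$. For a path $E$ and $t\in E$, let $\sigma(E,t)$ be the product of the signs of $\mu_v(u)$ over all consecutive members $u<v$ of $E\cap[t,\infty)$. Put $\sigma(E)=\sigma(E,\min E)$ and
$$g(s,t)=\EE_s[\sigma(F,t);\ t\in F].$$
For $m\in M$ and $s>m$ we have $Q_me_s=Q_m\mu_s$. Hence, by induction on $s$,
\begin{equation}\label{rep}
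Q_me_s=\sum_{t\le m}\EE_s\bigl[\sigma(F,t);\ t=\max(F\cap[1,m])\bigr]\,e_t .
\end{equation}
In particular, $g(s,t)=(Q_{t^+}e_s)(t)$. So if the projections are weak$^*$-continuous, then $g(\cdot,t)\in X\subset\ell_\infty$.

Let $a<b$ belong to $M$, and let $t\le b$. By (\ref{rep}), the restriction of $Q_be_s$ to $[1,a]$ has norm at most $\PP_s(F\cap(a,b]=\varnothing)$. Also $\|Q_be_s\|\ge\|Q_{t^+}e_s\|\ge|g(s,t)|$. This gives the first of the inequalities
\begin{equation}\label{hit}
|g(s,t)|-\PP_s(F\cap(a,b]=\varnothing)\le\|(Q_b-Q_a)e_s\|\le2\,\PP_s(F\cap(a,b]\ne\varnothing),
\end{equation}
and the second is immediate from (\ref{rep}). Finally, for a path $E$ with $u=\max E$, the Markov property gives
\begin{equation}\label{markov}
\EE_s[\sigma(F);\ E\preceq F]=g(s,u)\,\sigma(E)\,\PP_u(F=E).
\end{equation}

\section{Construction of the quotient map}

Throughout this section, $X$ is an $\ell_1$ predual with $Sz(X)\le\omega^\xi$, where $0<\xi<\omega_1$, equipped with a weak$^*$-continuous system satisfying the conclusion of Lemma \ref{cuts}. Fix $0<\ee<1/3$, and put $\theta_t=\ee2^{-t}$ and $\kappa=\omega^{\omega^\xi}$.

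The next proposition confines most of the mass of the walk to a well-founded family. The families $\mathcal T_t$ need not be closed under initial segments.

\begin{proposition}\label{main}
For each $t\in\nn$, there are a family $\mathcal T_t$ of finite sets with minimum $t$ and a function $o_t:\mathcal T_t\to[0,\kappa)$ such that
\begin{enumerate}[(i)]
\item $o_t(E')<o_t(E)$ whenever $E,E'\in\mathcal T_t$ and $E\prec E'$,
\item if $|g(s,t)|>\theta_t$, then $\PP_s(t\in F,\ F\cap[t,\infty)\notin\mathcal T_t)\le\theta_t$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\eta=\theta_t/2$, and fix a regular $\G\supset\mathcal B_\eta$ with $CB(\G)<\omega^\xi$.

\emph{Step 1: Oscillations.} For $u>n$, let $\Lambda_n(u)$ be the law of $F\cap[1,n]$ under $\PP_u$, regarded as a vector in $\ell_1^{2^n}$. Let $E$ be a finite set with $\max E>n$. Put $u_0=\min(E\cap(n,\infty))$. As long as it is possible, let $u_{i+1}$ be the least member of $E$ greater than $u_i$ with $\|\Lambda_n(u_{i+1})-\Lambda_n(u_i)\|>\eta/4$. Denote the last index by $r_n(E)$ and the last point by $w_n(E)$. If $E\preceq E'$, then $r_n(E)\le r_n(E')$, and in case of equality $w_n(E)=w_n(E')$.

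The conditional laws of $F\cap[1,n]$, given the first $j$ steps of the walk, form a martingale with $2^n$ coordinates in $[0,1]$. Its value is $\Lambda_n(u)$ when the walk is at $u>n$. Each change of norm greater than $\eta/4$ forces some coordinate to cross an interval of a fixed grid of mesh $\eta2^{-n-3}$. By Doob's upcrossing inequality, $\sup_{s>n}\EE_s\,r_n(F)<\infty$. We may therefore choose $N(n)\in\nn$ such that
\begin{equation}\label{osc}
\PP_s(r_n(F)>N(n))\le\eta2^{-n}\qquad\text{for all }s>n.
\end{equation}

If $\min E=t$, let $v_1=t$, and let $v_{j+1}=w_{v_j}(E)$ as long as $v_j<\max E$. This defines a subset $\Sigma(E)=(v_j)_{j=1}^l$ of $E$ with $v_l=\max E$. By construction, for $j<l$,
\begin{equation}\label{stable}
\|\Lambda_{v_j}(u)-\Lambda_{v_j}(\max E)\|\le\eta/2\qquad\text{whenever }v_{j+1}\le u\in E.
\end{equation}

\emph{Step 2: The family and its rank.} Choose $D\in\nn$ with $\sum_{i\ge1}(1-\eta/2)^{Di}\le\eta$, and put $a_i=2+Di(i+1)/2$ for $i\ge0$. Let $\mathcal H$ consist of those $V=(v_j)_{j=1}^l$ for which $W=(v_{a_i})_{a_i\le l}$ belongs to $\G$. This family is closed under initial segments. For $V\in\mathcal H$, let $q=|W|$, so that $l<a_q$. Write $\rk_\G(W)=\lambda+k$, where $\lambda$ is zero or a limit ordinal and $k$ is finite, and put
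$$\rho(V)=\lambda+(a_{q+k}-l)<\omega^\xi.$$
When a point is appended to $V$ within $\mathcal H$, either $W$ is unchanged, or $q$ increases by one and $\rk_\G(W)$ decreases. In both cases $\rho$ decreases strictly.

Let $\mathcal T_t$ consist of the finite sets $E$ with $\min E=t$ such that $\Sigma(E)\in\mathcal H$ and $r_n(E)\le N(n)$ for all $t\le n<\max E$. For such $E$, with $\Sigma(E)=(v_j)_{j=1}^l$, define
$$o_t(E)=\sum_{j=1}^l\omega^{\rho(v_1,\ldots,v_j)}c_j<\kappa,$$
where $c_j=N(v_j)-r_{v_j}(E)$ for $j<l$ and $c_l=N(v_l)+1$. The exponents in this sum are strictly decreasing.

Suppose $E\prec E'\in\mathcal T_t$. Let $j$ be the least index such that either $j=l$ or $r_{v_j}(E')>r_{v_j}(E)$. Then $\Sigma(E')$ begins with $v_1,\ldots,v_j$. The first $j-1$ coefficients of $o_t(E')$ agree with those of $o_t(E)$, and the next one is strictly smaller. This proves (i).

\emph{Step 3: Intervals which are often missed.} On the event $t\in F$, write $\Sigma=\Sigma(F\cap[t,\infty))$. We claim that if $t\le a\le b$ and $\PP_s(F\cap(a,b]=\varnothing)\ge\eta$, then
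\begin{equation}\label{geom}
\PP_s\bigl(t\in F,\ |\Sigma\cap(a,b]|\ge m\bigr)\le(1-\eta/2)^m\qquad\text{for all }m\in\nn.
\end{equation}
The hypothesis excludes $s\in(a,b]$, and the claim is trivial for $s\le a$. So let $s>b$.

For $u>a$, let $h(u)$ be the largest $n\in[a,u)$ with $\PP_u(F\cap(a,n]=\varnothing)\ge\eta/2$. Put $u_0=s$, and let $u_{i+1}=\max(F\cap(a,h(u_i)])$ as long as this set is non-empty. The walk reaches these points at successive stopping times. By the strong Markov property, the probability that $u_m$ is defined is at most $(1-\eta/2)^m$.

Suppose that $z_1>\ldots>z_m$ lie in $\Sigma\cap(a,b]$. Since $h(s)\ge b$, the point $u_1$ is defined and $u_1\ge z_1$. If $i<m$ and $u_i\ge z_i$, then (\ref{stable}) gives $\|\Lambda_{z_{i+1}}(u_i)-\Lambda_{z_{i+1}}(s)\|\le\eta/2$. Hence $\PP_{u_i}(F\cap(a,z_{i+1}]=\varnothing)\ge\eta/2$, so $h(u_i)\ge z_{i+1}$. It follows that $u_{i+1}$ is defined and $u_{i+1}\ge z_{i+1}$. Thus $u_m$ is defined, which proves (\ref{geom}).

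\emph{Step 4: Proof of (ii).} Let $|g(s,t)|>2\eta$. Put $n_0=t^+$. As long as $n_{i-1}<s$, let $n_i$ be the least member of $M$ greater than $n_{i-1}$ with $\PP_s(F\cap(n_{i-1},n_i]=\varnothing)<\eta$. Such a member exists because $s\in F$. The process ends with some $n_p\ge s$. By (\ref{hit}), $e_s$ is a witness for $(n_i)_{i=0}^p$, so this set lies in $\G$.

Let $1\le i\le p$, and let $b$ be the predecessor of $n_i$ in $M$. Then (\ref{geom}) applies to $(n_{i-1},b]$, and $F$ has at most one point in $(b,n_i]$. Therefore
$$\PP_s\bigl(t\in F,\ |\Sigma\cap(n_{i-1},n_i]|>Di\bigr)\le(1-\eta/2)^{Di}.$$
The union of these events has probability at most $\eta$.

Suppose that $t\in F$ and none of these events occurs, and write $\Sigma=(v_j)_{j=1}^l$. Since $F\cap[t,n_0]=\{t\}$, we have $|\Sigma\cap[1,n_i]|<a_i$ for $0\le i\le p$. So if $a_i\le l$, then $i<p$ and $v_{a_i}>n_i$. Thus $(v_{a_i})_{a_i\le l}$ is a spread of an initial segment of $(n_i)_{i=0}^p$, and $\Sigma\in\mathcal H$. Together with (\ref{osc}), this bounds the probability in (ii) by $2\eta=\theta_t$.
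\end{proof}

Because of the signs, the walk may visit $t$ with high probability while $g(s,t)$ is small. To deal with this we cut each path into stages, and we average $L$ measures, each of which follows the path for at most $L$ stages.

\begin{proposition}\label{quotient}
There are $L\in\nn$, a countable, compact Hausdorff space $K$ with $CB(K)\le\kappa L+1$, and an operator $S:C(K)\to X$ such that
$$(1-3\ee)\|x^*\|\le\|S^*x^*\|\le(1+2\ee)\|x^*\|\qquad\text{for all }x^*\in X^*.$$
\end{proposition}

\begin{proof}
Fix an integer $L\ge2/\ee$, and let $H_u=\{v>u:|g(v,u)|\le\theta_u\}$. For a path $E$, put $\tau_1=\min E$, and let $\tau_{i+1}=\min(E\cap H_{\tau_i})$ as long as this set is non-empty. Let $k(E)$ be the number of these points and $\tau(E)$ the last of them. Call $E$ \emph{good} if $E^*=E\cap[\tau(E),\infty)$ belongs to $\mathcal T_{\tau(E)}$. Under $\PP_s$, the event $\tau(F)=t$ is possible only if $|g(s,t)|>\theta_t$. Proposition \ref{main}(ii) therefore gives
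\begin{equation}\label{good}
\PP_s(F\text{ is not good})\le\sum_t\theta_t=\ee.
\end{equation}

Let $Z$ be the set of triples $(i,E,\iota)$ such that $E$ is a good path, $k(E)\le i<k(E)+L$, and $\iota=\pm1$. Order $Z$ by $(i,E,\iota)\le(i,E',\iota)$ for $E\preceq E'$. By Proposition \ref{main}(i), the function
$$o(i,E,\iota)=\kappa\cdot(i-k(E))+o_{\tau(E)}(E^*)<\kappa L$$
is strictly decreasing on $Z$. Hence every chain in $Z$ is finite.

Let $K\subset2^Z$ be the set of downward closed chains. It is closed, and so compact. Identifying a non-empty chain with its largest element, we write $K=Z\cup\{\varnothing\}$. For $z\in Z$, the set $\{z'\in Z:z'\ge z\}$ is clopen in $K$; let $h_z$ be its indicator. All points of this set other than $z$ have a smaller value of $o$. By induction, $z\in K^\beta$ implies $o(z)\ge\beta$, and so $CB(K)\le\kappa L+1$. By the Stone-Weierstrass theorem, the functions $h_z$ and the constants span a dense subspace of $C(K)$.

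For a path $F$ and $i\in\nn$, let $E$ be the longest initial segment of $F$ with $(i,E,1)\in Z$, and put
$$\pi_i(F)=\tfrac12\bigl(\delta_{(i,E,1)}-\delta_{(i,E,-1)}\bigr)\in\ell_1(K)=C(K)^*.$$
If there is no such $E$, put $\pi_i(F)=0$. Define
$$Te_s=\frac1L\,\EE_s\Bigl[\sigma(F)\sum_{i<k(F)+L}\pi_i(F)\Bigr]=D_s+B_s+R_s.$$
Here $D_s$ collects the terms with $i\ge k(F)$ and $F$ good, $B_s$ those with $i\ge k(F)$ and $F$ not good, and $R_s$ those with $i<k(F)$.

The terms of $D_s$ are supported at the points $(i,F,\pm1)$, where $\max F=s$. So there is no cancellation among them, and the vectors $D_s$ are disjointly supported. By (\ref{good}), $1-\ee\le\|D_s\|\le1$ and $\|B_s\|\le\ee$.

We next estimate $R_s$. If $i<k(F)$, then $\pi_i(F)=\pi_i(E)$, where $E=F\cap[1,\tau_{i+1}]$. Hence
$$R_s=\frac1L\sum_E\EE_s[\sigma(F);\ E\preceq F]\,\pi_{k(E)-1}(E),$$
where the sum is over the paths with $k(E)\ge2$ and $\tau(E)=\max E$. By (\ref{markov}),
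$$\|R_s\|\le\frac1L\sum_u|g(s,u)|\,\PP_u(\tau(F)=u).$$
Stopping the walk at its first visit to $H_u$ shows that
$$|g(s,u)|\le\theta_u+\PP_s(u\in F,\ F\cap H_u=\varnothing).$$
The Markov property at $u$ shows that
$$\PP_s(u\in F,\ F\cap H_u=\varnothing)\,\PP_u(\tau(F)=u)=\PP_s(\tau(F)=u).$$
Summing over $u$, we obtain $\|R_s\|\le(\ee+1)/L\le\ee$. Therefore $T$ extends to an operator $T:\ell_1\to C(K)^*$ with $(1-3\ee)\|x^*\|\le\|Tx^*\|\le(1+2\ee)\|x^*\|$.

Finally, $\langle Te_s,1\rangle=0$, and for $z=(i,E,\iota)\in Z$,
$$\langle Te_s,h_z\rangle=\frac{\iota}{2L}\,\EE_s[\sigma(F);\ E\preceq F].$$
By (\ref{markov}), this function of $s$ is a multiple of $g(\cdot,\max E)\in X$. Thus $T^*$ maps $C(K)$ into $X$, and $S=T^*|_{C(K)}$ satisfies $S^*=T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A} and of Theorem \ref{B}, $(ii)\Rightarrow(i)$]
Every $\ell_1$ predual has Szlenk index at most $\omega^\xi$ for some $0<\xi<\omega_1$. By Lemmas \ref{system} and \ref{cuts} and Proposition \ref{quotient}, it is then $(1+\ee)(1+2\ee)/(1-3\ee)$-isomorphic to a quotient of some $C(K)$ with $K$ countable and $CB(K)\le\kappa L+1$. Since $\ee$ is arbitrary, Theorem \ref{A} follows. If $\zeta\ge\omega^\xi$, then $CB([0,\omega^{\omega^\zeta}])=\omega^\zeta+1\ge\kappa+1$, and Fact \ref{BP} applies.
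\end{proof}

\section{Preduals which require large compacta}

Fix $0<\xi<\omega_1$ and $\zeta<\omega^\xi$. Choose a regular family $\G$ containing all singletons with $\zeta+2<CB(\G)<\omega^\xi$. In this section, a \emph{distribution} is a finitely supported probability vector in $\ell_1$ with rational entries.

We put $\mu_1=0$, and for $s>1$ we will choose a distribution $\mu_s$ supported in $[1,s)$. Setting $Q_ne_s=e_s$ for $s\le n$ and $Q_ne_s=Q_n\mu_s$ for $s>n$ defines a system with $M=\nn$, whose walk has transitions $\mu_s$. For a distribution $\nu$, let $\PP_\nu=\sum_s\nu(s)\PP_s$. By (\ref{rep}), $Q_n\nu$ is the law of $\max(F\cap[1,n])$ under $\PP_\nu$.

For an interval $J$, let
$$V_J(\nu)=\sup\Bigl(\sum_j\PP_\nu(F\cap I_j\ne\varnothing)^2\Bigr)^{1/2},$$
where the supremum is over families of disjoint intervals $I_j\subset J$. Given $E=(m_j)_{j=1}^l$, put $m_0=0$, and say that $\nu$ is $E$-\emph{tame} if $\supp\nu\subset[1,m_l]$ and $V_{(m_{j-1},m_j]}(\nu)\le2$ for $1\le j\le l$. This property depends only on those $\mu_t$ with $t\le\max\supp\nu$. Note that $e_1$ is $\{m\}$-tame for every $m$.

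List the distributions as $(\nu^s)_{s\ge2}$, with each one occurring infinitely often. Recursively, let $\mu_s=\nu^s$ if $\nu^s$ is supported in $[1,s)$ and is $E$-tame for some $E\in\G$. Otherwise let $\mu_s=e_1$.

We first bound the Szlenk index. The use of repeated averages for this purpose goes back to Schlumprecht \cite{Sc}.

\begin{lemma}\label{small}
For $\eta>0$ and $L\in[\nn]$, there is $N\in[L]$ with the following property. If $n_1<\ldots<n_{k+1}$ lie in $N$, $(n_i)_{i=1}^k$ is maximal in $\mathcal S_\xi$, and $x^*\in B_{\ell_1}$, then $\|(Q_{n_{i+1}}-Q_{n_i})x^*\|\le\eta$ for some $i\le k$.
\end{lemma}

\begin{proof}
Fix an integer $p\ge64\eta^{-2}+2$. The regular family $\G_0=\mathcal A_2[\G[\mathcal A_p]]$ has index less than $\omega^\xi$. Choose $N$ by Theorem \ref{sufficient} for $\G_0$ and $\delta=\eta/4$. Let $E=(n_i)_{i=1}^k$ and $n_{k+1}$ be as in the statement. Fix $s$, and put
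$$A=\{n_i\in E:\PP_s(F\cap(n_i,n_{i+1}]\ne\varnothing)\ge\eta/4\}.$$

If $s=1$, then $A=\varnothing$. Otherwise $\mu_s$ is $(m_j)_{j=1}^l$-tame for some $(m_j)_{j=1}^l\in\G$. Put $m_0=0$ and $m_{l+1}=\infty$. Among the intervals $(n_i,n_{i+1}]$ with $n_i\in A\cap[m_j,m_{j+1})$, at most one contains $s$, and at most one is not contained in $(m_j,m_{j+1}]$. By tameness there are at most $64\eta^{-2}$ others. So $|A\cap[m_j,m_{j+1})|\le p$ for $0\le j\le l$, and hence $A\in\G_0$.

By (\ref{hit}),
$$\sum_{i=1}^k\mathbb S_E(n_i)\,\|(Q_{n_{i+1}}-Q_{n_i})e_s\|\le2\bigl(\mathbb S_E(A)+\eta/4\bigr)\le\eta.$$
By convexity, the same bound holds with any $x^*\in B_{\ell_1}$ in place of $e_s$.
\end{proof}

\begin{proposition}\label{example}
The closed span $X$ of the ranges of the operators $Q_n^*$ is an $\ell_1$ predual, and $Sz(X)\le\omega^\xi$.
\end{proposition}

\begin{proof}
The operators $Q_n$ are the partial sum projections of a monotone basis of $\ell_1$. Suppose that the partial sums $x_n^*$ of a series in this basis lie in $B_{\ell_1}$ and do not converge. Then there are $\eta>0$ and $L\in[\nn]$ such that $\|x_b^*-x_a^*\|>\eta$ for all consecutive $a<b$ in $L$. By monotonicity, this holds for all $a<b$ in $L$, which contradicts Lemma \ref{small}. So the basis is boundedly complete. Hence $X^*=\ell_1$ isometrically, and each $Q_n$ is weak$^*$-continuous.

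Suppose that $s^{\omega^\xi}_{6\eta}\ne\varnothing$ for some $\eta>0$. Say that $x^*$ \emph{separates} $E=(n_i)_{i=1}^k$ if $\|(Q_{n_{i+1}}-Q_{n_i})x^*\|>\eta$ for all $i<k$. We claim that if $x^*\in s^{\beta+1}_{6\eta}$ separates $E\neq\varnothing$, then some $z^*\in s^\beta_{6\eta}$ separates $E\cup\{m\}$ for all large $m$.

Indeed, fix $n\ge\max E$ with $\|(I-Q_n)x^*\|<\eta/2$. There is $z^*\in s^\beta_{6\eta}$ with $\|z^*-x^*\|>3\eta$ which is so close to $x^*$ in the weak$^*$ topology that it separates $E$ and $\|Q_n(z^*-x^*)\|<\eta/2$. Then for large $m$,
$$2\eta<\|(Q_m-Q_n)z^*\|\le2\|(Q_m-Q_{\max E})z^*\|,$$
which proves the claim.

Let $N$ be given by Lemma \ref{small}, and let $\rk$ denote the rank in $\mathcal S_\xi$. The set $E=\{\min N\}$ is separated by a member of $s^{\rk(E)+1}_{6\eta}$. Given any $E\subset N$ in $\mathcal S_\xi$ with this property, the claim yields $m\in N$ with $m>\max E$ such that $E\cup\{m\}$ is separated by a member of $s^{\rk(E)}_{6\eta}$. If $E$ is not maximal, then $E\cup\{m\}\in\mathcal S_\xi$ has smaller rank, and we continue. After finitely many steps $E$ is maximal, and this contradicts Lemma \ref{small}.
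\end{proof}

Now suppose that $X$ is isomorphic to a quotient of $C(K)$, where $K$ is countable and compact. Then there are $c>0$ and a weak$^*$-continuous operator $T:\ell_1\to\ell_1(K)$ with $c\|x^*\|\le\|Tx^*\|\le\|x^*\|$. For an ordinal $\beta$ and a finite set $B$ of ordinals, put
$$\phi_\beta(\nu)=|T\nu|(K\setminus K^\beta),\qquad\Phi_B(\nu)=\|T\nu\|+\sum_{\beta\in B}\phi_\beta(\nu).$$
Since $K\setminus K^\beta$ is open, $\phi_\beta$ is weak$^*$ lower semicontinuous.

Let $\nu$ be a distribution supported in $[1,n]$. An $n$-\emph{extension} of $\nu$ is a distribution $\nu'$ with $Q_n\nu'=\nu$ and $V_{(n,\infty)}(\nu')\le2$. Under $\PP_{\nu'}$, the set $F\cap[1,n]$ then has law $\PP_\nu$. It follows that if $\nu$ is $E$-tame and $n\ge\max E$, then $\nu'$ is $(E\cup\{m\})$-tame for all large $m$. The sets of $n$-extensions contain $\nu$ and decrease with $n$, so we may define
$$\Phi_B^+(\nu)=\lim_n\,\sup\{\Phi_B(\nu'):\nu'\text{ is an }n\text{-extension of }\nu\}.$$
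A $\nu$-\emph{sequence} is a sequence $(\nu_i)$ such that $\nu_i$ is an $n_i$-extension of $\nu$ and $n_i\to\infty$. Such a sequence converges weak$^*$ to $\nu$.

The next lemma plays the role of the convolution in \cite{CN}. It shows that averaging turns extensions of extensions into extensions, with no loss in $\Phi_B$.

\begin{lemma}\label{conv}
Let $(\nu_i)$ be a $\nu$-sequence with parameters $n_i$, and let $\nu_i'$ be an $m_i$-extension of $\nu_i$, where $m_i>n_i$. Then $\limsup_i\Phi_B(\nu_i')\le\Phi_B^+(\nu)$.
\end{lemma}

\begin{proof}
We have $Q_{n_i}\nu_i'=\nu$. Splitting intervals at $m_i$ gives $V_{(n_i,\infty)}(\nu_i')\le4$. Fix $\delta>0$. Pass to a subsequence along which the $\limsup$ is a limit, $\supp\nu_i'\subset[1,n_{i+1}]$, $n_i<n_{i+1}$, and $(T\nu_i')$ satisfies Lemma \ref{schur}. Let $\bar\nu_k$ be the average of $\nu_k',\ldots,\nu'_{k+31}$. Then $Q_{n_k}\bar\nu_k=\nu$ and
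$$\Phi_B(\bar\nu_k)\ge\frac1{32}\sum_{i=k}^{k+31}\Phi_B(\nu_i')-(|B|+1)\delta.$$
It therefore suffices to show that $V_{(n_k,\infty)}(\bar\nu_k)\le2$.

For $i\ge k$, the walk with initial law $\nu_i'$ meets $(n_k,\infty)$ only in $J_i=(n_i,n_{i+1}]$. Given disjoint intervals $I_j\subset(n_k,\infty)$, write $\PP_{\bar\nu_k}(F\cap I_j\ne\varnothing)=p_j+q_j$, where $p_j$ is the contribution of those $i$ with $J_i\subset I_j$. Then $\sum_jp_j\le1$. At most two values of $i$ contribute to $q_j$, so
$$\sum_jq_j^2\le\frac{2}{32^2}\sum_{i=k}^{k+31}V_{(n_i,\infty)}(\nu_i')^2\le1.$$
The triangle inequality in $\ell_2$ finishes the proof.
\end{proof}

Part (ii) of the following proposition is the counterpart of $\gamma$-sufficiency.

\begin{proposition}\label{escape}
Let $\gamma$ be a countable ordinal, let $B$ be a finite set of ordinals of the form $\omega^\gamma\alpha$, and let $U=\bigcup_{\beta\in B}(K^\beta\setminus K^{\beta+\omega^\gamma})$. Let $\nu$ be an $E$-tame distribution.
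\begin{enumerate}[(i)]
\item If $E\in\G^\gamma$, then $\Phi_B^+(\nu)\ge\Phi_B(\nu)+c-|T\nu|(K\setminus U)$.
\item If $E\in\G^{\gamma+1}$, then some $\nu$-sequence satisfies $\liminf_i|T\nu_i|(K\setminus U)\ge c$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first show that, for a given $\gamma$, (i) implies (ii). Choose a $\nu$-sequence with $n_i\ge\max E$ and $\Phi_B(\nu_i)\to\Phi_B^+(\nu)$. Each $\nu_i$ is $(E\cup\{m\})$-tame for some $m$ with $E\cup\{m\}\in\G^\gamma$. By (i), it has an $m_i$-extension $\nu_i'$, with $m_i>n_i$, such that
$$\Phi_B(\nu_i')\ge\Phi_B(\nu_i)+c-|T\nu_i|(K\setminus U)-1/i.$$
Now (ii) follows from Lemma \ref{conv}.

We prove (i) by induction on $\gamma$. Let $\gamma=0$. There are $s_1<s_2<\ldots$ with $\mu_{s_i}=\nu$, and $(e_{s_i})$ is a $\nu$-sequence. After passing to a subsequence, write $Te_{s_i}=a+d_i$, where $d_i\to0$ pointwise on $K$ and $|d_i|$ converges weak$^*$ to a measure $\lambda$. Then
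$$\bigl\||Te_{s_i}|-|a|-|d_i|\bigr\|\to0\qquad\text{and}\qquad|T\nu|\le|a|+\lambda.$$
Since $\|d_i-d_j\|\ge2c$ for $i\ne j$, we also have $\lambda(K)\ge c$. First,
$$\lim_i\|Te_{s_i}\|-\|T\nu\|=(|a|+\lambda-|T\nu|)(K)\ge\lambda(K\setminus U)-|T\nu|(K\setminus U).$$
Next, for a finite $A\subset K^\beta\setminus K^{\beta+1}$, the set $(K\setminus K^\beta)\cup A$ is open and $|d_i|(A)\to0$. Hence $\liminf_i|d_i|(K\setminus K^\beta)\ge\lambda(K\setminus K^{\beta+1})$, and so
$$\liminf_i\phi_\beta(e_{s_i})\ge\phi_\beta(\nu)+\lambda(K^\beta\setminus K^{\beta+1}).$$
Summing over $\beta\in B$ and adding the estimate for the norm gives (i).

Let $\gamma>0$ and $\delta>0$. Choose $\gamma'<\gamma$ and $p\in\nn$ such that $U'=\bigcup_{\beta\in B}(K^\beta\setminus K^{\beta+\omega^{\gamma'}p})$ satisfies $|T\nu|(U\setminus U')<\delta$. Apply (ii) to $\gamma'$ and the set $\{\beta+\omega^{\gamma'}j:\beta\in B,\ 0\le j<p\}$. We obtain a $\nu$-sequence with $\liminf_i|T\nu_i|(K\setminus U')\ge c$. The union defining $U'$ is disjoint, so every distribution $\nu'$ satisfies
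$$\Phi_B(\nu')=|T\nu'|(K\setminus U')+\sum_{\beta\in B}\phi_{\beta+\omega^{\gamma'}p}(\nu').$$
By lower semicontinuity,
$$\Phi_B^+(\nu)\ge c+\sum_{\beta\in B}\phi_{\beta+\omega^{\gamma'}p}(\nu)\ge c+\Phi_B(\nu)-|T\nu|(K\setminus U)-\delta.$$
Since $\delta$ is arbitrary, (i) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}, $(i)\Rightarrow(ii)$]
Let $\zeta<\omega^\xi$, and suppose that the space $X$ of Proposition \ref{example} is isomorphic to a quotient of $C(K)$, where $K=[0,\omega^{\omega^\zeta}]$. Since $CB(\G)>\zeta+2$, some singleton $E$ lies in $\G^{\zeta+1}$. Apply Proposition \ref{escape}(ii) with $\nu=e_1$, $\gamma=\zeta$, and $B=\{0,\omega^\zeta\}$. Here $U=K$, so we obtain $0\ge c$, a contradiction.
\end{proof}

\section{An application to Lipschitz quotients}

We use the following theorem of Lindenstrauss and Preiss. Let $\Omega=[0,1]^\nn$ carry the product Lebesgue measure. Let $\Gamma(X)$ be the Fr\'echet space of continuous maps $\gamma:\Omega\to X$ with continuous partial derivatives $D_j\gamma$, under uniform convergence of $\gamma$ and of each $D_j\gamma$.

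\begin{theorem}[\cite{LP}]\label{LP}
Let $K$ be countable and compact, and let $h:C(K)\to\mathbb R$ be Lipschitz. For a residual set of $\gamma\in\Gamma(C(K))$, the function $h$ is Fr\'echet differentiable at $\gamma(t)$ for almost every $t\in\Omega$.
\end{theorem}

For the rest of the paper, $K$ is infinite, countable, and compact, $X=C(K)$, and $f:X\to Y$ is a $1$-Lipschitz map with $f(B(x,r))\supset B(f(x),cr)$ for all $x$ and $r$. A Lipschitz quotient of an Asplund space is Asplund \cite{BJLPS}, so $Y^*$ is separable.

\begin{lemma}\label{linearize}
There are operators $T_t:Y^*\to\ell_1(K)$, defined for almost every $t\in\Omega$, such that
\begin{enumerate}[(i)]
\item for all $y^*\in Y^*$, the map $t\mapsto T_ty^*$ is measurable and $c\|y^*\|\le\|T_ty^*\|\le\|y^*\|$,
\item for each $\varphi\in L_1(\Omega;X)$, the functional $y^*\mapsto\int\langle T_ty^*,\varphi(t)\rangle\,dt$ belongs to $Y$.
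\end{enumerate}
\end{lemma}

\begin{proof}
For $u\in X$ and $\delta>0$, consider the set of $\gamma\in\Gamma(X)$ such that $\sup_t\|aD_j\gamma(t)-u\|<\delta$ for some $j$ and some scalar $a$. This set is open. It is also dense, since any $\gamma$ is the limit of the maps $t\mapsto\gamma(t_1,\ldots,t_n,0,0,\ldots)+t_{n+1}u/n$. By Baire's theorem and Theorem \ref{LP}, there is a $\gamma$ which lies in all of these sets and for which, for almost every $t$, the functions $y^*\circ f$ are Fr\'echet differentiable at $\gamma(t)$ for all $y^*$ in a countable, dense subset of $Y^*$. Since $\operatorname{Lip}(y^*\circ f)\le\|y^*\|$, differentiability then holds for every $y^*\in Y^*$.

Let $T_ty^*$ be the derivative of $y^*\circ f$ at $\gamma(t)$. It is linear in $y^*$ and has norm at most $\|y^*\|$. It is weak$^*$-measurable in $t$, and hence measurable because $X^*$ is separable. The inclusion of balls gives $cr\|y^*\|\le r\|T_ty^*\|+o(r)$ as $r\to0$. This proves (i).

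The functions $\varphi$ satisfying (ii) form a closed subspace of $L_1(\Omega;X)$. Let $\psi$ be a smooth function of finitely many coordinates which vanishes when $t_j\in\{0,1\}$. Integration by parts in $t_j$ gives
$$\int\langle T_ty^*,\psi(t)D_j\gamma(t)\rangle\,dt=-y^*\Bigl(\int D_j\psi(t)\,f(\gamma(t))\,dt\Bigr).$$
So the subspace contains $\psi D_j\gamma$ for these $\psi$, and therefore for all $\psi\in L_1(\Omega)$. By the choice of $\gamma$, it contains $\psi u$ for all $\psi\in L_1(\Omega)$ and $u\in X$. This proves (ii).
\end{proof}

Enumerate $K$ without repetition as $(k_j)_{j=1}^\infty$, and let $T^jy^*$ be the function $t\mapsto(T_ty^*)(k_j)$. Let $(\mathcal F_n)$ be an increasing sequence of finite algebras, with atoms of positive measure, which generates the Borel sets of $\Omega$. Let $\mathsf E_n$ denote conditional expectation with respect to $\mathcal F_n$. Fix $t_0$ for which $T_{t_0}$ is defined, and put $|||y^*|||=\|T_{t_0}y^*\|$.

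\begin{lemma}\label{discrete}
There are $n_1<n_2<\ldots$ such that $\sum_j\|\mathsf E_{n_j}T^jy^*\|_{L_1}\ge\frac c2|||y^*|||$ for all $y^*\in Y^*$.
\end{lemma}

\begin{proof}
Suppose that an operator $A:Y^*\to\ell_1(L_1(\Omega))$ has $j^{\text{th}}$ coordinate $T^j$ and satisfies $\|Ay^*\|\ge b|||y^*|||$ for all $y^*$. Let $A_n$ be obtained by replacing this coordinate with $\mathsf E_nT^j$, and let $0<b'<b$. We claim that for all large $n$, $\|A_ny^*\|\ge b'|||y^*|||$ for all $y^*$.

If not, then for infinitely many $n$ there is $y_n^*$ with $|||y_n^*|||=1$ and $\|A_ny_n^*\|<b'$. The functions $h_n=(I-\mathsf E_n)T^jy_n^*$ are uniformly bounded and weakly null in $L_2(\Omega)$. Fix $\delta>0$ with $b(1-\delta)>b'+\delta$. By Lemma \ref{schur} applied to $(T_{t_0}y_n^*)$, we may pass to a subsequence all of whose convex combinations satisfy $|||\sum p_ny_n^*|||\ge1-\delta$. By the Banach-Saks property of $L_2$, there is such a combination with $\|\sum p_nh_n\|_{L_1}\le\delta$. Then
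$$b(1-\delta)\le\Bigl\|A\sum p_ny_n^*\Bigr\|\le\sum p_n\|A_ny_n^*\|+\Bigl\|\sum p_nh_n\Bigr\|_{L_1}\le b'+\delta,$$
a contradiction. This proves the claim.

Start with $A=(T^j)_{j=1}^\infty$ and $b=c$, and apply the claim to each coordinate in turn, keeping the constants above $c/2$. We obtain $n_1<n_2<\ldots$ such that for all $l$ and $y^*$,
$$\sum_{j\le l}\|\mathsf E_{n_j}T^jy^*\|_{L_1}+\sum_{j>l}\|T^jy^*\|_{L_1}\ge\frac c2|||y^*|||.$$
Now let $l\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $\Delta$ be the Stone space of $\bigcup_n\mathcal F_n$, so that $C(K\times\Delta)$ embeds naturally in $L_\infty(\Omega;X)$. Call $\{k_j\}\times A$ a \emph{cell} if $A$ is an atom of $\mathcal F_{n_j}$. The continuous functions on $K\times\Delta$ which are constant on each cell form a closed, unital subalgebra. It contains $C(K)$. It also contains the indicator of $W\times A$ whenever $\{k_j\}\times A$ is a cell and $W$ is a clopen neighborhood of $k_j$ omitting $k_1,\ldots,k_{j-1}$.

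This subalgebra therefore separates the cells, and it can be identified with $C(K')$, where $K'$ is the countable, compact Hausdorff space of cells. The natural map $K'\to K$ is continuous and finite-to-one. By induction it maps $(K')^\beta$ into $K^\beta$, so $CB(K')\le CB(K)$.

By Lemma \ref{linearize}, the formula $y^*(S\varphi)=\int\langle T_ty^*,\varphi(t)\rangle\,dt$ defines an operator $S:C(K')\to Y$. The measure $S^*y^*$ gives the cell $\{k_j\}\times A$ the mass $\int_AT^jy^*$. By Lemma \ref{discrete},
$$\|S^*y^*\|=\sum_j\|\mathsf E_{n_j}T^jy^*\|_{L_1}\ge\frac{c^2}{2}\|y^*\|.$$
Thus $S$ is surjective, and Fact \ref{BP} completes the proof.
\end{proof}

Combining the three theorems gives the following.

\begin{corollary}
Every Lipschitz quotient of an $\ell_1$ predual is isomorphic to a linear quotient of $C(K)$ for some countable, compact $K$. Moreover, Theorem \ref{B} remains true if ``quotient'' is replaced by ``Lipschitz quotient.''
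\end{corollary}

\begin{thebibliography}{99}

\bibitem{Al1} D.E. Alspach, \emph{A quotient of $C(\omega^\omega)$ which is not isomorphic to a subspace of $C(\alpha)$, $\alpha<\omega_1$}, Israel J. Math. \textbf{35} (1980), 49-60.

\bibitem{Al2} D.E. Alspach, \emph{A $\ell_1$-predual which is not isometric to a quotient of $C(\alpha)$}, Contemp. Math. \textbf{144} (1993), 9-14.

\bibitem{AMT} S.A. Argyros, S. Mercourakis, A. Tsarpalias, \emph{Convex unconditionality and summability of weakly null sequences}, Israel J. Math. \textbf{107} (1998), 157-193.

\bibitem{BJLPS} S. Bates, W.B. Johnson, J. Lindenstrauss, D. Preiss, G. Schechtman, \emph{Affine approximation of Lipschitz functions and nonlinear quotients}, Geom. Funct. Anal. \textbf{9} (1999), 1092-1127.

\bibitem{BL} Y. Benyamini, J. Lindenstrauss, \emph{A predual of $\ell_1$ which is not isomorphic to a $C(K)$ space}, Israel J. Math. \textbf{13} (1972), 246-254.

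\bibitem{BP} C. Bessaga, A. Pe\l czy\'nski, \emph{Spaces of continuous functions IV}, Studia Math. \textbf{19} (1960), 53-62.

\bibitem{BD} J. Bourgain, F. Delbaen, \emph{A class of special $\mathcal L_\infty$ spaces}, Acta Math. \textbf{145} (1980), 155-176.

\bibitem{CN} R.M. Causey, K.V. Navoyan, \emph{$\xi$-completely continuous operators and $\xi$-Schur Banach spaces}, arXiv preprint, March 2018.

\bibitem{Du} Y. Dutrieux, \emph{Quotients of $c_0$ and Lipschitz homeomorphisms}, Houston J. Math. \textbf{27} (2001).

\bibitem{Ga1} I. Gasparis, \emph{A class of $\ell_1$-preduals which are isomorphic to quotients of $C(\omega^\omega)$}, Studia Math. \textbf{133} (1999), 131-143.

\bibitem{Ga2} I. Gasparis, \emph{A dichotomy theorem for subsets of the power set of the natural numbers}, Proc. Amer. Math. Soc. \textbf{129} (2001), 759-764.

\bibitem{Ga3} I. Gasparis, \emph{On contractively complemented subspaces of separable $L_1$-preduals}, Israel J. Math. \textbf{128} (2002), 77-92.

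\bibitem{GKL} G. Godefroy, N.J. Kalton, G. Lancien, \emph{Subspaces of $c_0(\nn)$ and Lipschitz isomorphisms}, Geom. Funct. Anal. \textbf{10} (2000), 798-820.

\bibitem{JLPS} W.B. Johnson, J. Lindenstrauss, D. Preiss, G. Schechtman, \emph{Lipschitz quotients from metric trees and from Banach spaces containing $\ell_1$}, J. Funct. Anal. \textbf{194} (2002), 332-346.

\bibitem{JZ} W.B. Johnson, M. Zippin, \emph{Separable $L_1$ preduals are quotients of $C(\Delta)$}, Israel J. Math. \textbf{16} (1973), 198-202.

\bibitem{La} G. Lancien, \emph{A survey on the Szlenk index and some of its applications}, RACSAM \textbf{100} (2006), 209-235.

\bibitem{LL} A.J. Lazar, J. Lindenstrauss, \emph{Banach spaces whose duals are $L_1$ spaces and their representing matrices}, Acta Math. \textbf{126} (1971), 165-193.

\bibitem{LP} J. Lindenstrauss, D. Preiss, \emph{On Fr\'echet differentiability of Lipschitz maps between Banach spaces}, Ann. of Math. \textbf{157} (2003), 257-288.

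\bibitem{Pe} A. Pe\l czy\'nski, \emph{Banach spaces on which every unconditionally converging operator is weakly compact}, Bull. Acad. Polon. Sci. \textbf{10} (1962), 641-648.

\bibitem{Pr} D. Preiss, \emph{Metric spaces in which Prohorov's theorem is not valid}, Z. Wahrsch. Verw. Gebiete \textbf{27} (1973), 109-116.

\bibitem{Sc} Th. Schlumprecht, \emph{On Zippin's embedding theorem of Banach spaces into Banach spaces with bases}, Adv. Math. \textbf{274} (2015), 833-880.

\end{thebibliography}
\end{document}
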